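\PassOptionsToPackage{dvipsnames}{xcolor}
\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,xcolor,tikz,hyperref}
\usepackage[capitalise]{cleveref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\EM}[1]{{\em\textcolor{Maroon}{#1}}}
\newcommand{\B}{\{0,1\}}

\title{Number of attractors and disjoint positive cycles\\ in asynchronous Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network can have several asynchronous attractors only if its interaction graph has a positive cycle. It has been asked whether a large number of fixed points requires a large number of vertex-disjoint positive cycles. We show that it does not: for every $d$, there is a Boolean network with $2^d$ fixed points whose interaction graph is planar, has feedback number $d$, and has no two disjoint positive cycles. We then identify what disjoint positive cycles do control. If there are at most $k$ of them, then each attractor can be selected by holding a number of components that depends only on $k$. It follows that, for fixed $k$, the number of attractors is at most polynomial in the number $n$ of components, and that the fixed points can be listed in polynomial time. Our construction shows that polynomial growth does occur, with exponent at least $k/4$. Finally, the polynomial bound is specific to the Boolean case: with three levels per component, there can be $2^{\Omega(n^{1/3})}$ fixed points and no two disjoint positive cycles.
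\end{abstract}

\section{Introduction}

A \EM{Boolean network} (BN) with $n$ components is a map $f:\B^n\to\B^n$, whose $i$th coordinate $f_i$ is the update rule of component $i$. Such maps have served as models of gene regulation since the work of Kauffman \cite{K69} and Thomas \cite{T73}. In Thomas' approach the components are updated one at a time, in any order. The possible transitions form the \EM{asynchronous graph} $\Gamma(f)$. Its terminal strong components, the \EM{attractors}, represent the possible fates of the system, and the attractors of size one are the fixed points of $f$. Experiments rarely give access to $f$. They give its \EM{signed interaction graph} $G(f)$, which records who activates and who inhibits whom. A central problem is therefore to find the features of $G(f)$ that are responsible for the presence of many attractors.

\medskip
The starting point is Thomas' first rule \cite{T81}, which is a theorem for BNs \cite{A08,RRT08,RC07}: two attractors require a positive cycle. Its quantitative form is the \EM{positive feedback bound} of Aracena \cite{A08}, extended from fixed points to attractors by Richard \cite{R09}. It says that there are at most $2^{\tau^+}$ attractors, where $\tau^+$ is the least number of vertices meeting all the positive cycles. Refinements use coding theory \cite{GRR15} or restrict the update rules \cite{ARS17,TPRPA25}.

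\medskip
The obvious way to obtain many attractors is to take many independent switches: $k$ disjoint positive cycles give $2^k$ fixed points. Let $\nu^+$ be the maximum number of vertex-disjoint positive cycles in $G(f)$. Richard and his coauthors asked whether such switches are unavoidable (see \cite{ARS17,R19}):
\[
\text{\em Is the number of fixed points bounded by a function of $\nu^+$?}
\]
To our knowledge this was open even for $\nu^+=1$. Several results point towards a positive answer. If signs are ignored, a bound follows from the theorem of Reed, Robertson, Seymour and Thomas on packing directed cycles \cite{RRST96}. This covers monotone BNs, for which $\nu^+=1$ allows only two fixed points \cite{ARS17}. Gorsky, Kawarabayashi, Kreutzer and Wiederrecht \cite{GKKW24} proved, in the language of even cycles, that a large $\tau^+$ forces a large family of positive cycles using each vertex at most four times. So many attractors do require many positive cycles that are nearly disjoint. On the other hand, \cite{GKKW24} contains a cylindrical grid with $\nu^+=1$ and $\tau^+$ of order $\sqrt n$, so the positive feedback bound cannot settle the question. The bound of \cite{ARS17} for signed digraphs involves $\nu^+$, but remains exponential in a parameter which is at least $\tau^+$.

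\medskip
The difference between $\tau^+$ and $\nu^+$ also appears in the work of Richard and Tonello on attractor separation \cite{RT23}. They prove that distinct attractors lie in disjoint subspaces when $\tau^+\leq 1$, and they show by an example that $\nu^+\leq 1$ is not enough. This leaves open whether a bound on $\nu^+$ implies any form of separation.

\medskip
In this paper, we answer the question above in the negative, and we prove a statement that replaces it.
\begin{itemize}
\item
For every $d$ there is a BN with $\nu^+=1$ and $2^d$ fixed points. It has $\tau^+=d$, so the positive feedback bound is attained although any two positive cycles meet (\cref{thm:main}).
\item
Every attractor meets a subspace that meets no other attractor and fixes at most $h(\nu^+)$ components, where $h$ is the function given by \cite{RRST96} (\cref{thm:separation}).
\item
For fixed $k\geq 1$, the maximum number of attractors of a BN with $n$ components and $\nu^+\leq k$ grows polynomially with $n$: it is $\Omega(n^{k/4})$ and $O(n^{h(k)})$. For planar interaction graphs it is $(n/k)^{\Theta(k)}$, uniformly for $n\geq 8k$ (\cref{thm:number}).
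\item
If the components have three levels instead of two, then no polynomial bound holds, even for $\nu^+=1$ (\cref{thm:three}).
\end{itemize}
As a consequence, the fixed points of a BN can be listed in polynomial time when $\nu^+$ is bounded, and the degree of the polynomial has to grow with $\nu^+$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\medskip
The interaction graphs we construct have the cylindrical shape of the example in \cite{GKKW24}. Our main contribution is to show that this shape supports many fixed points. This amounts to negating $d$ independent bits with a planar circuit whose negations all lie on one side. The upper bounds come from a parameter $\tau^c$, the coherent feedback number, which lies between $\nu^+$ and $\tau^+$ and, unlike $\tau^+$, is bounded by a function of $\nu^+$.

\medskip
We give the construction in \cref{sec:construction}. We then treat the separation of attractors (\cref{sec:separation}), their number (\cref{sec:number}) and networks with three levels (\cref{sec:three}). The bounds are collected in \cref{tab:results}, and \cref{sec:open} contains two conjectures.

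\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Condition on the interaction graph & Lower bound & Upper bound\\\hline
$\tau^+\leq k$ (known \cite{A08,R09}) & $2^k$ & $2^k$\\
$\nu^+\leq 1$ & $(n/4)^{1/4}$ & $(n^3+5n+6)/6$\\
$\nu^+\leq k$ & $(n/(4k))^{k/4}$ & $(n+1)^{h(k)}$\\
$\nu^+\leq k$ and planar & $(n/(4k))^{k/4}$ & $(n/k)^{O(k)}$\\
$\tau^c\leq k$ & $(n/(4k))^{k/4}$ & $(en/k)^k$\\
$\nu^+\leq 1$, three levels & $2^{\Omega(n^{1/3})}$ &
\end{tabular}
\caption{\label{tab:results}Maximum number of attractors of a network with $n\geq 4k$ components.}
\end{table}

\section{Definitions and background}

We mostly follow the notation of \cite{RT23}, and write $[n]=\{1,\dots,n\}$.

\subsection{Signed digraphs}

A \EM{signed digraph} $G$ consists of a finite vertex set $V$ and a set of arcs $(j,i,s)\in V^2\times\{-1,1\}$, where $s$ is the sign of the arc from $j$ to $i$. Loops are allowed, and so are two arcs of opposite signs from $j$ to $i$. Paths and cycles are directed and have no repeated vertex. A cycle is \EM{positive} if it has an even number of negative arcs, and \EM{negative} otherwise. We write $G[I]$ for the subgraph induced by $I$, and \EM{strong} for strongly connected. Disjoint always means vertex-disjoint.

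A \EM{feedback vertex set} is a set of vertices meeting all the cycles. The \EM{feedback number} $\tau(G)$ is the least size of such a set, and $\nu(G)$ is the largest number of disjoint cycles. We define $\tau^+(G)$ and $\nu^+(G)$ in the same way, with positive cycles in place of cycles. Let $h(k)$ be the supremum of $\tau(G)$ over all digraphs with $\nu(G)\leq k$.

\begin{theorem}\label{thm:packing}
The following hold:
\begin{itemize}
\item $h(k)$ is finite for every $k$ \cite{RRST96}, and $h(1)=3$ \cite{M93};
\item there is a constant $c_0$ such that $\tau(G)\leq c_0\,\nu(G)$ for every planar digraph $G$ \cite{RS96,GW98}.
\end{itemize}
\end{theorem}

\subsection{Boolean networks and asynchronous graphs}

A \EM{configuration} is an element of $\B^V$. Configurations are added modulo $2$, $e_i$ is the configuration whose only $1$ is in position $i$, and $\Delta(x,y)=\{i\mid x_i\neq y_i\}$. For $T\subseteq V$, we denote by $x_T$ the restriction of $x$ to $T$. The set $\{y\mid y_T=x_T\}$ is a \EM{subspace}, and $T$ is its set of \EM{fixed components}.

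A BN with component set $V$ is a map $f:\B^V\to\B^V$. Its interaction graph $G(f)$ has an arc from $j$ to $i$ of sign $s$ when $f_i(x+e_j)-f_i(x)=s$ for some $x$ with $x_j=0$. We denote by $F(G)$ the set of BNs $f$ with $G(f)=G$.

The asynchronous graph $\Gamma(f)$ has vertex set $\B^V$ and an arc $x\to x+e_i$ whenever $f_i(x)\neq x_i$. A path of $\Gamma(f)$ is a \EM{geodesic} if no component changes twice along it. A \EM{trap set} is a set of configurations that no arc leaves, and an \EM{attractor} is a minimal non-empty trap set. Distinct attractors are disjoint. A subspace which is a trap set is a \EM{trap space}, and $\langle A\rangle$ is the least trap space containing $A$. As in \cite{RT23}, $\Gamma(f)$ is \EM{trap-separating} if the sets $\langle A\rangle$, for $A$ an attractor, are pairwise disjoint.

\begin{theorem}[\cite{A08,R09}]\label{thm:feedback}
If $f\in F(G)$, then $\Gamma(f)$ has at most $2^{\tau^+(G)}$ attractors.
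\end{theorem}

\subsection{Coherent subgraphs}

An arc from $j$ to $i$ is \EM{coherent} with a configuration $x$ if it is positive and $x_j=x_i$, or negative and $x_j\neq x_i$. Let $G_x$ be the spanning subgraph of $G$ formed by these arcs. This subgraph is implicit in Aracena's proof of Thomas' first rule \cite{A08}. Note that $G_x[I]$ depends only on $x_I$. We define the \EM{coherent feedback number} of $G$ by
\[
\tau^c(G)=\max_{x\in\B^V}\tau(G_x).
\]

\begin{lemma}\label{lem:coherent}
Every cycle of $G_x$ is positive, and
\[
\nu^+(G)\leq\tau^c(G)\leq\min\{\tau^+(G),\,h(\nu^+(G))\}.
\]
If $G$ is planar, then $\tau^c(G)\leq c_0\,\nu^+(G)$.
\end{lemma}

\begin{proof}
Along a cycle of $G_x$, the value of $x$ changes exactly at the negative arcs, so their number is even. Hence $\tau(G_x)\leq\tau^+(G)$ and $\nu(G_x)\leq\nu^+(G)$, and the upper bounds follow from \cref{thm:packing}. Conversely, given disjoint positive cycles, we can choose $x$ so that its value changes along each of them exactly at the negative arcs. These cycles are then in $G_x$, and so $\nu^+(G)\leq\tau^c(G)$.
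\end{proof}

\begin{example}
Let $G$ have $n$ vertices, no loop, and a negative arc from each vertex to each other vertex. Then $G_x$ is the complete bipartite digraph between the zeros and the ones of $x$. Thus $\tau^c(G)=\lfloor n/2\rfloor$, while $\tau^+(G)=n-1$.
\end{example}

\section{Networks without two disjoint positive cycles}\label{sec:construction}

In this section we show that the number of fixed points is not bounded by any function of $\nu^+$.

\begin{theorem}\label{thm:main}
For every $d\geq 1$ there is a BN with at most $12^d/3$ components and exactly $2^d$ fixed points whose interaction graph $G$ satisfies
\[
\nu^+(G)=\tau^c(G)=1\qquad\text{and}\qquad\tau^+(G)=\tau(G)=d.
\]
Moreover, $G$ is strong and planar, and each update rule is the negation of one variable, or the conjunction or the disjunction of two variables.
\end{theorem}

The idea is to place registers side by side on a cylinder and to run a program on them as we go around. Registers interact monotonically and only with their neighbors, and only the first one may be negated by the program. At the end of the turn, all the registers are negated. A cycle that stays away from the first register is then negative, and this prevents the existence of two disjoint positive cycles. Every input that the program negates gives a fixed point. So we need a program that negates many inputs, although it has direct access to negation only at the boundary.

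\medskip
We give the definitions for any number of levels, since we use them again in \cref{sec:three}. Let $Q=\{0,\dots,M\}$ and put $\bar z=M-z$ for $z\in Q$. A \EM{network over $Q$} is a map $f:Q^V\to Q^V$. Its interaction graph has a positive (negative) arc from $j$ to $i$ if, for some $x$, raising $x_j$ by one raises (lowers) $f_i(x)$.

A \EM{program} $P$ of width $m$ and length $\ell$ is a sequence of $\ell$ instructions acting on registers $R_1,\dots,R_m$ with values in $Q$. Each instruction has one of two forms:
\begin{itemize}
\item a \EM{monotone instruction} $R_i\gets\varphi(R_{i-1},R_i,R_{i+1})$, where $\varphi$ is non-decreasing in each argument (the arguments $R_0$ and $R_{m+1}$ are omitted);
\item the \EM{negation} $R_1\gets\bar R_1$.
\end{itemize}
We write $P(a)$ for the final content of the registers when the initial content is $a\in Q^m$, and $i_t$ for the index of the register written by the $t$th instruction.

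We associate with $P$ a network $f^P$ with components $u_1,\dots,u_m,v_1,\dots,v_\ell$. We say that $u_i$ belongs to register $i$ and is created at time $0$, and that $v_t$ belongs to register $i_t$ and is created at time $t$. Let $w(i,t)$ be the last component of register $i$ created at time at most $t$. Then $f^P_{v_t}(x)$ is the right-hand side of the $t$th instruction, with each $R_j$ replaced by $x_{w(j,t-1)}$, and
\[
f^P_{u_i}(x)=\bar x_{w(i,\ell)}.
\]
In a fixed point, the values of the $v_t$ are those computed by $P$ from the values of the $u_i$. Hence the fixed points of $f^P$ are in bijection with the $a\in Q^m$ such that $P(a)=\bar a$, where $\bar a=(\bar a_1,\dots,\bar a_m)$.

\begin{lemma}\label{lem:cylinder}
For every program $P$, the signed digraph $G=G(f^P)$ is planar and $\tau^c(G)\leq 1$.
\end{lemma}

\begin{proof}
Call the arc from $w(i,\ell)$ to $u_i$ a \EM{closing arc}. Closing arcs are negative. Every other arc goes from some $w(j,t-1)$ to $v_t$, where $|j-i_t|\leq 1$, and it is negative if and only if the $t$th instruction is the negation. These arcs increase the time of creation, so every cycle contains a closing arc.

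To see that $G$ is planar, draw the registers as concentric circles, with time as the angle. Represent each vertex by an interval of its circle, which starts at its creation and stops just before the next vertex of that circle. Each arc of $G$ is then either the gap between two consecutive intervals of one circle, or a radial segment between two adjacent circles. Contracting the intervals gives a plane drawing of $G$.

\medskip
A \EM{turn} is a path without closing arc from some $u_i$ to some $w(j,\ell)$, possibly of length zero. A \EM{track} is a map $c:\{0,\dots,\ell\}\to[m]$ such that, for every $t\in[\ell]$, one of the following holds:
\begin{itemize}
\item $w(c(t),t)=w(c(t-1),t-1)$;
\item $w(c(t),t)=v_t$, and $G$ has an arc from $w(c(t-1),t-1)$ to $v_t$.
\end{itemize}
In the first case $c(t)=c(t-1)$. In the second, $c(t)=i_t$ and $|c(t)-c(t-1)|\leq 1$.

The vertices $w(c(t),t)$ of a track form a turn, and every turn arises in this way. Indeed, given a turn and a time $t$, let $z$ be its last vertex created at time at most $t$, and let $c(t)$ be the register of $z$. Either $z$ ends the turn, or $z$ is an in-neighbor of some $v_s$ with $s>t$. In both cases $z$ has not been overwritten at time $t$, that is, $z=w(c(t),t)$. So $c$ is a track describing the turn.

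\begin{quote}
(1) {\em If $c,c'$ are tracks and $c(t-1)<c'(t-1)$, then $c(t)\leq c'(t)$.}

\smallskip
If both tracks change register at time $t$, then $c(t)=c'(t)=i_t$. Otherwise $c'-c$ changes by at most one.
\end{quote}

\begin{quote}
(2) {\em Every cycle of $G$ contains exactly one closing arc.}

\smallskip
Deleting the closing arcs of a cycle leaves disjoint turns. Their tracks take distinct values at each time so, by (1), their order is the same at all times. The closing arcs show that the set of their values at time $\ell$ is the set of their values at time $0$. Hence the smallest track $c$ satisfies $c(\ell)=c(0)$. Its turn and the closing arc that follows it already form a cycle, which must be the whole cycle.
\end{quote}

Thus the cycles of $G$ correspond to the tracks $c$ with $c(0)=c(\ell)$. Fix $x\in\B^V$, where $V$ is the vertex set of $G$, and let $\mathcal C$ be the set of tracks of the cycles of $G_x$.

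\begin{quote}
(3) {\em If $c,c'\in\mathcal C$, then their pointwise maximum $c''$ is in $\mathcal C$.}

\smallskip
For each $t\in[\ell]$, one of $c,c'$ agrees with $c''$ at both $t-1$ and $t$. This is clear if $c(t-1)=c'(t-1)$, and follows from (1) otherwise. So $c''$ is a track, and $c''(0)=c''(\ell)$. Each arc of its cycle, including the closing arc, is an arc of the cycle of $c$ or of $c'$. This cycle is therefore in $G_x$.
\end{quote}

If $\mathcal C$ is empty then $\tau(G_x)=0$. Otherwise, by (3), the pointwise maximum $c^*$ of all the tracks in $\mathcal C$ is in $\mathcal C$. Its cycle is positive by \cref{lem:coherent} so, by (2), it contains a negative arc which is not a closing arc. Hence $c^*(t)=1$ for some $t$. Then $c(t)=1$ for all $c\in\mathcal C$, which means that every cycle of $G_x$ contains $w(1,t)$. Thus $\tau(G_x)\leq 1$.
\end{proof}

In the rest of the section $Q=\B$. The next lemma is the key step: the ability to negate a register can be passed on to the register two positions further, without losing the content of either.

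\begin{lemma}\label{lem:gadget}
Let $p,q,r$ be three consecutive registers. There is a sequence of $18$ monotone instructions and $12$ operations $p\gets\bar p$, involving only $p,q,r$, which for every initial content negates $r$ and restores $p$. It does not read the initial content of $q$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the initial contents of $p$ and $r$. Consider the following sequence $K$, where the value written is shown next to each operation (see also \cref{fig:gadget}).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l}
1&q\gets p\land r&a\land b\\
2&p\gets\bar p&\bar a\\
3&p\gets p\lor q&\bar a\lor b\\
4&p\gets\bar p&a\land\bar b\\
5&q\gets p\lor q&a
\end{array}
\qquad
\begin{array}{r|l|l}
6&r\gets q\lor r&a\lor b\\
7&p\gets\bar p&\bar a\lor b\\
8&p\gets p\land q&a\land b\\
9&p\gets\bar p&\bar a\lor\bar b\\
10&q\gets p\land q&a\land\bar b
\end{array}
\qquad
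\begin{array}{r|l|l}
11&p\gets\bar p&a\land b\\
12&p\gets p\lor q&a\\
13&p\gets\bar p&\bar a\\
14&q\gets p\lor q&\bar a\lor\bar b\\
15&r\gets q\land r&a+b
\end{array}
\]
It has $9$ monotone instructions and $6$ negations of $p$, and it changes $(p,r)$ from $(a,b)$ to $(\bar a,a+b)$, with addition modulo $2$. Running $K$ twice gives $(a,\bar a+a+b)=(a,\bar b)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=1.05cm,
v/.style={circle,draw,thick,inner sep=0pt,minimum size=13pt,font=\scriptsize}]
\node at (-0.8,2){$p$};
\node at (-0.8,1){$q$};
\node at (-0.8,0){$r$};
\node[v] (a) at (0,2){$a$};
\node[v] (b) at (0,0){$b$};
\foreach \t in {2,3,4,7,8,9,11,12,13}{\node[v] (n\t) at (\t,2){$\t$};}
\foreach \t in {1,5,10,14}{\node[v] (n\t) at (\t,1){$\t$};}
\foreach \t in {6,15}{\node[v] (n\t) at (\t,0){$\t$};}
\foreach \s/\t in {a/n1,b/n1,n2/n3,n1/n3,n4/n5,n1/n5,n5/n6,b/n6,n7/n8,n5/n8,n9/n10,n5/n10,n11/n12,n10/n12,n13/n14,n10/n14,n14/n15,n6/n15}{\draw[->,thick,Green] (\s)--(\t);}
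\foreach \s/\t in {a/n2,n3/n4,n4/n7,n8/n9,n9/n11,n12/n13}{\draw[->,thick,red] (\s)--(\t);}
\end{tikzpicture}
\caption{\label{fig:gadget}The sequence $K$. Positive arcs are green. Negative arcs are red, and they all lie on the top line.}
\end{figure}

We now iterate this lemma. Working in registers that already hold data, and restoring them afterwards, is an idea familiar from the register programs of Ben-Or and Cleve \cite{BC92} and from catalytic computation \cite{BCKLS14}.

\begin{lemma}\label{lem:negation}
For every $k\geq 1$ there is a program $N_k$ of width $2k-1$ and length at most $3\cdot 12^{k-1}-2$ which, for every initial content, negates $R_{2k-1}$ and restores $R_1,R_3,\dots,R_{2k-3}$. It does not read the initial content of any even register.
\end{lemma}

\begin{proof}
Let $N_1$ consist of the negation. To obtain $N_{k+1}$, take the sequence of \cref{lem:gadget} with $(p,q,r)=(R_{2k-1},R_{2k},R_{2k+1})$, and replace each operation $p\gets\bar p$ by a copy of $N_k$. Such a copy negates $p$, does not touch $q$ or $r$, and restores the odd registers that precede $p$. Hence $N_{k+1}$ negates $R_{2k+1}$ and restores the other odd registers. Each even register is written before it is read. The lengths satisfy $L_1=1$ and $L_{k+1}=12L_k+18$. So $L_{k+1}+2\leq 12(L_k+2)$, which gives the bound.
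\end{proof}

\begin{proof}[\bf Proof of \cref{thm:main}]
Let $P$ be the program of width $2d-1$ that runs $N_1,\dots,N_d$ in succession. It negates every odd register, and writes in every even register before reading it. So the vertices $u_2,u_4,\dots,u_{2d-2}$ have no out-neighbor in $G(f^P)$. Let $f$ be the BN obtained from $f^P$ by discarding them, and let $G=G(f)$. Its update rules have the required form, and its number of components is
\[
d+\sum_{k=1}^dL_k\leq\sum_{k=1}^d3\cdot 12^{k-1}<\frac{12^d}{3}.
\]

Let $I=\{u_1,u_3,\dots,u_{2d-1}\}$. Every assignment of values to $I$ extends in a unique way to a configuration $x$ with $f_{v_t}(x)=x_{v_t}$ for all $t$, namely by running $P$. Since $P$ negates the odd registers, $x$ is a fixed point. Thus $f$ has exactly $2^d$ fixed points.

The set $I$ is a feedback vertex set, and $\tau^+(G)\geq d$ by \cref{thm:feedback}. Hence $\tau^+(G)=\tau(G)=d$, and in particular $\nu^+(G)\geq 1$. Since $G$ is a subgraph of $G(f^P)$, \cref{lem:coherent,lem:cylinder} show that $G$ is planar and that $\nu^+(G)=\tau^c(G)=1$.

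Finally, the vertices of each odd register form a cycle, because every instruction that writes in an odd register reads it. Each remaining vertex lies on the path $1\to5\to10\to14$ of some copy of $K$. The first vertex of this path has arcs from and to both adjacent odd registers, and its last vertex has an arc to one of them. So $G$ is strong.
\end{proof}

\section{Separation of attractors by few components}\label{sec:separation}

By \cref{thm:main}, a bound on $\nu^+$ does not provide a small set of components on which all the attractors can be told apart. We prove here that it does provide such a set for each attractor separately.

\begin{theorem}\label{thm:separation}
Let $f\in F(G)$, let $A$ be an attractor of $\Gamma(f)$ and let $x\in A$. There is a set $T\subseteq V$ with
\[
|T|\leq\tau^c(G)\leq h(\nu^+(G))
\]
such that, from every configuration $y$ with $y_T=x_T$, there is a geodesic to $A$ along which no component of $T$ changes. In particular, the subspace $\{y\mid y_T=x_T\}$ meets no attractor other than $A$.
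\end{theorem}

Selecting an attractor by holding a feedback vertex set is a well-known method \cite{FMKS13}; see \cite{ZA15,BD21} for control sets that depend on the attractor. The point here is that a feedback vertex set of $G_x$ is enough, even when $A$ is not a fixed point. We need two lemmas, which adapt the arguments used for Thomas' first rule in \cite{A08,RC07}.

\begin{lemma}\label{lem:arc}
Let $f\in F(G)$. If $f_i(x)=x_i\neq f_i(y)$, then $G_x$ has an arc from $\Delta(x,y)$ to $i$.
\end{lemma}

\begin{proof}
Go from $x$ to $y$ by flipping the components of $\Delta(x,y)$ one after the other. At some step, from $z$ to $z+e_j$, the value of $f_i$ passes from $x_i$ to $\bar x_i$. At this step component $j$ passes from $x_j$ to $\bar x_j$. So $G$ has an arc from $j$ to $i$, which is positive if $x_j=x_i$ and negative otherwise.
\end{proof}

\begin{lemma}\label{lem:confluence}
Let $f\in F(G)$ and suppose that $G_x[\Delta(x,y)]$ is acyclic. Then $\Gamma(f)$ has geodesics from $x$ and from $y$ to a common configuration, along which only components of $\Delta(x,y)$ change.
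\end{lemma}

\begin{proof}
We use induction on $|\Delta(x,y)|$, the case $x=y$ being trivial. Let $i$ be a vertex of in-degree zero in $G_x[\Delta(x,y)]$. By \cref{lem:arc}, we cannot have both $f_i(x)=x_i$ and $f_i(y)=y_i$. So $\Gamma(f)$ contains $x\to x+e_i$ or $y\to y+e_i$. Follow one of these arcs and call $(x',y')$ the resulting pair. Then $\Delta(x',y')=\Delta(x,y)\setminus\{i\}$, and $x'$ agrees with $x$ on this set. Hence $G_{x'}[\Delta(x',y')]$ is acyclic. The geodesics given by induction do not change component $i$, so adding the arc we followed yields the required geodesics.
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:separation}]
Let $T$ be a minimum feedback vertex set of $G_x$. Its size is bounded as stated, by \cref{lem:coherent}. If $y_T=x_T$, then $G_x[\Delta(x,y)]$ is acyclic. By \cref{lem:confluence}, there are geodesics from $x$ and $y$ to some configuration $z$ that leave $T$ unchanged, and $z\in A$ since $A$ is a trap set. If $y$ belongs to an attractor $B$, then $z\in B$ as well, and so $B=A$.
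\end{proof}

For trap spaces, and thus for fixed points, the convergence does not depend on the order of the updates.

\begin{proposition}\label{pro:trap}
Let $f\in F(G)$, let $X$ be a trap space of $\Gamma(f)$ with set of fixed components $I$, and let $x\in X$. There are a set $T\subseteq I$ with $|T|\leq\tau^c(G)$ and an ordering $i_1,\dots,i_s$ of $I\setminus T$ such that $f_{i_k}(y)=x_{i_k}$ whenever $y$ agrees with $x$ on $T\cup\{i_1,\dots,i_{k-1}\}$.
\end{proposition}

\begin{proof}
Let $T$ be a minimum feedback vertex set of $G_x[I]$, and let $i_1,\dots,i_s$ be a topological order of $G_x[I\setminus T]$. Given $y$ as in the statement, let $x'$ agree with $x$ on $I$ and with $y$ elsewhere. Then $x'\in X$, so $f_{i_k}(x')=x'_{i_k}=x_{i_k}$. We have $\Delta(x',y)\subseteq\{i_k,\dots,i_s\}$, and $G_{x'}[I]=G_x[I]$ has no arc from this set to $i_k$. By \cref{lem:arc}, $f_{i_k}(y)=x_{i_k}$.
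\end{proof}

\begin{remark}
If $\Gamma(f)$ is trap-separating, then each attractor $A$ is contained in a subspace that has at most $h(\nu^+(G))$ fixed components and meets no other attractor. Indeed, apply \cref{pro:trap} to $X=\langle A\rangle$. The subspace $Y=\{y\mid y_T=x_T\}$ contains $A$, and $X$ is reachable from every configuration of $Y$. So an attractor that meets $Y$ meets $\langle A\rangle$, and is equal to $A$.
\end{remark}

\begin{example}
The BN of \cref{thm:main} has $\tau^c=1$. Hence, for each of its $2^d$ fixed points, there is a single component which, when held at the right value, drives the whole network to that fixed point.
\end{example}

\section{Number of attractors}\label{sec:number}

We now combine the two previous sections to show that the maximum number of attractors grows polynomially when $\nu^+$ is fixed.

\begin{theorem}\label{thm:number}
If $G$ has $n$ vertices and $f\in F(G)$, then the number of attractors of $\Gamma(f)$ is at most
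\[
\sum_{i=0}^{\tau^c(G)}\binom ni\leq\sum_{i=0}^{h(\nu^+(G))}\binom ni.
\]
Conversely, for all $k\geq 1$ and $n\geq 4k$, there is a BN with $n$ components and at least $(n/(4k))^{k/4}$ fixed points whose interaction graph $G$ is planar and satisfies $\nu^+(G)=\tau^c(G)=k$.
\end{theorem}

The Boolean entries of \cref{tab:results} follow, using \cref{lem:coherent}, $h(1)=3$, and the inequality $\sum_{i\leq t}\binom ni\leq(en/t)^t$ for $1\leq t\leq n$. In particular, for $n\geq 8k$, the maximum number of attractors is $(n/k)^{\Theta(k)}$ both for signed digraphs with $\tau^c\leq k$ and for planar signed digraphs with $\nu^+\leq k$.

\begin{proof}
For each attractor $A$, choose $x^A\in A$ and let $T_A$ be given by \cref{thm:separation}. The indicator function $p_A$ of the subspace $\{y\mid y_{T_A}=x^A_{T_A}\}$ is a product of factors $y_i$ or $1-y_i$, one for each $i\in T_A$. It is thus a real multilinear polynomial of degree at most $\tau^c(G)$. We have $p_A(x^A)=1$, and $p_A(x^B)=0$ for every attractor $B\neq A$. So these polynomials are linearly independent. They lie in a space of dimension $\sum_{i\leq\tau^c(G)}\binom ni$, and this proves the upper bound.

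For the lower bound, let $d$ be the largest integer with $12^d/3\leq n/k$. Then $d\geq 1$ and $12^d>n/(4k)$, so $2^d>(n/(4k))^{1/4}$. Take $k$ disjoint copies of the BN of \cref{thm:main}, and add isolated components with constant update rules until there are $n$ components. The resulting BN has $2^{dk}$ fixed points, and its interaction graph is as required.
\end{proof}

The algorithm of Aracena, Cabrera-Crot and Salinas \cite{ACS21} lists the fixed points in time exponential in the size of a set meeting all the positive cycles. Our results determine what happens when only $\nu^+$ is bounded. In the next statement, the bound on $\nu^+$ is a promise on the input.

\begin{proposition}\label{pro:algorithm}
For fixed $k$, the fixed points of a BN $f$ with $n$ components and $\nu^+(G(f))\leq k$ can be listed in polynomial time, with $O(n^{h(k)+1})$ evaluations of $f$. With $k$ as a parameter, deciding whether such a BN has a fixed point is $\mathrm{W}[1]$-hard, even if each update rule has at most two inputs.
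\end{proposition}

\begin{proof}
For each set $T$ of at most $h(k)$ components and each assignment of values to $T$, do the following. Set the other components to $0$, update them synchronously $n$ times while holding $T$, and test whether the result is a fixed point of $f$. By \cref{pro:trap} with $X=\{x\}$, every fixed point $x$ is found.

For the second assertion we reduce from the $k$-clique problem, which is $\mathrm{W}[1]$-hard \cite{DF95}. Let $H$ be a graph with $m\geq 2$ vertices, and name its vertices by binary words of length $d=\lceil\log_2m\rceil$. Take $k$ disjoint copies of the BN of \cref{thm:main}; each has $O(m^4)$ components and is built in polynomial time. In the fixed points of one copy, $(u_1,u_3,\dots,u_{2d-1})$ takes every value in $\B^d$. Add the gates of a polynomial-size circuit of fan-in two, whose output $o$ is $1$ if and only if these $k$ words name the vertices of a $k$-clique. Add a last component $z$ with $f_z(x)=\bar x_z\land\bar x_o$. The equation $f_z(x)=x_z$ holds if and only if $x_o=1$ and $x_z=0$. So $f$ has a fixed point if and only if $H$ has a $k$-clique. The only cycle we added is a negative loop, thus $\nu^+(G(f))=k$.
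\end{proof}

\begin{remark}
These results have a purely graph-theoretic form. A \EM{kernel} of a digraph is an independent set containing an in-neighbor of every vertex outside it. The kernels are the fixed points of the BN in which each $f_i$ is the negated disjunction of the in-neighbors of $i$, and the positive cycles of this BN are the even cycles of the digraph. Hence a digraph without $k+1$ disjoint even cycles has $O(n^{h(k)})$ kernels, and they can be listed in polynomial time. Conversely, in the BN of \cref{thm:main}, write each conjunction as a negated disjunction of two new negation components, and each disjunction as the negation of a new negated disjunction. This preserves the fixed points, the signs of the cycles and their intersections. We obtain a digraph with at most $12^d$ vertices, $2^d$ kernels, and no two disjoint even cycles.
\end{remark}

\section{Networks with three levels}\label{sec:three}

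Thomas' first rule and the positive feedback bound both extend to components with any finite number of levels \cite{RC07,R09}. The polynomial bound of \cref{thm:number} does not.

\begin{theorem}\label{thm:three}
For every $d\geq 1$ there is a network over $\{0,1,2\}$ with at most $7d^3$ components and at least $2^d$ fixed points, whose interaction graph is planar and has no two disjoint positive cycles.
\end{theorem}

The third level lets a pair of registers keep one bit while transmitting another. This replaces the recursion of \cref{lem:negation} by a quadratic number of instructions.

\begin{proof}
Call $0$ and $2$ the \EM{bits}; they are exchanged by $z\mapsto\bar z$. For $a,c\in\{0,1,2\}$ put
\[
U(a,c)=\max(\lfloor a/2\rfloor,c),\qquad D(a,c)=\min(1+\lfloor a/2\rfloor,c).
\]
Both maps are non-decreasing. From now on $a,b,c$ are bits. A register \EM{shows} $c$ if it contains $c$, or $U(a,c)$, or $D(a,c)$, for some bit $a$. In each of the three cases, $c$ is a non-decreasing function of the content, because $U(a,c)=2$ and $D(a,c)\geq 1$ are both equivalent to $c=2$. Which case occurs will depend only on the position in the program. So a monotone instruction can use a bit shown by an adjacent register.

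We use $2d+1$ registers, and for $j\in[d]$ we call $(R_{2j},R_{2j+1})$ the \EM{cell} $j$. A cell \EM{stores $a$} if it contains $(a,a)$. It \EM{carries $c$ over $a$} if it contains $U(a,c)$ and $D(a,c)$ in some order; then both of its registers show $c$.

\begin{quote}
(1) {\em If cell $j$ stores $a$ and $R_{2j+2}$ shows $c$, then two monotone instructions make cell $j$ carry $c$ over $a$.}

\smallskip
Write $U(a,c)$ in $R_{2j+1}$. This register now shows $c$, so we can write $D(a,c)$ in $R_{2j}$.
\end{quote}

\begin{quote}
(2) {\em If cell $j$ carries $c$ over $a$ and $R_{2j-1}$ shows $\bar c$, then two monotone instructions make cell $j$ carry $\bar c$ over $a$.}

\smallskip
Considering $c=0$ and $c=2$ separately, we see that
\[
D(a,\bar c)=\min(U(a,c)+1,\bar c),\qquad U(a,\bar c)=\max(D(a,c)-1,\bar c).
\]
Apply the appropriate formula to $R_{2j}$, which then shows $\bar c$, and the other one to $R_{2j+1}$.
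\end{quote}

\begin{quote}
(3) {\em If cell $j$ carries $c$ over $a$ and $R_{2j-1}$ shows $\bar c$, then two monotone instructions make cell $j$ store $a$.}

\smallskip
We have $a=2$ if and only if either $D(a,c)=2$, or both $U(a,c)\geq 1$ and $\bar c=2$. So $a$ is a non-decreasing function of $R_{2j-1},R_{2j},R_{2j+1}$. Write it in $R_{2j}$, and copy it to $R_{2j+1}$.
\end{quote}

Suppose that every cell stores a bit, and let $b$ be the bit of cell $k$. We negate it as follows. By (1), make the cells $k-1,\dots,1$ carry $b$, in this order, and then write $b$ in $R_1$. Next perform $k$ passes, indexed by $j=k,k-1,\dots,1$. At the start of pass $j$, the register $R_1$ contains a bit $c$ and the cells $1,\dots,j-1$ carry $c$. Moreover, $c=b$ if $j=k$, and cell $j$ carries $c$ if $j<k$. The pass negates $R_1$ and uses (2) to make the cells $1,\dots,j-1$ carry $\bar c$, in this order. Now $R_{2j-1}$ shows $\bar c$. If $j=k$, the pass writes $\bar c=\bar b$ in both registers of cell $k$. If $j<k$, it uses (3) to make cell $j$ store its original bit. In both cases the conditions for the next pass hold.

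At the end, cell $k$ stores $\bar b$ and the other cells are as they were. The initial content of $R_1$ has not been read, and the number of instructions is
\[
2k-1+\sum_{j=1}^k(2j+1)=k^2+4k-1\leq 4k^2.
\]
Let $P$ be the program that does this for $k=1,\dots,d$. For each of the $2^d$ ways of storing bits in the cells, $P$ negates $R_2,\dots,R_{2d+1}$, and the final content of $R_1$ does not depend on its initial content. Choosing the initial content of $R_1$ to be the negation of the final one gives a fixed point of $f^P$. The network $f^P$ has at most $4d^3+2d+1\leq 7d^3$ components, and \cref{lem:coherent,lem:cylinder} complete the proof.
\end{proof}

\section{Open problems}\label{sec:open}

We have shown that a bound on the number of disjoint positive cycles does not bound the number of attractors of a BN, but restricts it to polynomial growth. We have not determined the exact exponent. For $\nu^+=1$, \cref{thm:main,thm:number} place it between $\log_{12}2\approx 0.279$ and $3$. For $\nu^+=k$ it is linear in $k$ in the planar case. In general we only bound it by $h(k)$, for which the estimate of \cite{RRST96} is very large. We expect the following.

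\begin{conjecture}
There is a constant $c$ such that, for every fixed $k$, a BN with $n$ components and at most $k$ disjoint positive cycles has $O(n^{ck})$ attractors.
\end{conjecture}

\Cref{thm:main} also suggests that $\tau^+$ is the parameter that decides whether a signed digraph can support many attractors. If $\nu^+$ is large, then a subgraph made of disjoint positive cycles supports many fixed points. Cylinders with small $\nu^+$ and large $\tau^+$ were the natural candidates for a different behavior, and we have seen that they can attain the positive feedback bound. We therefore propose a qualitative converse of this bound.

\begin{conjecture}
For every $N$ there is $t$ such that every signed digraph $G$ with $\tau^+(G)\geq t$ has a subgraph which is the interaction graph of a BN with at least $N$ fixed points.
\end{conjecture}

\end{document}
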